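\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}

\title[Cotype 2 and locally uniformly rotund norms]{Cotype 2 does not give locally uniformly rotund norms on duals of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a separable Banach space whose dual has cotype $2$ but no equivalent locally uniformly rotund norm. Thus $\ell_\infty$ is not the only obstruction to such a renorming among representable spaces. We also show that, outside the Hilbertian case, no combination of type and cotype guarantees an equivalent strictly convex norm.
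\end{abstract}

\maketitle

Let $X$ be a real Banach space. A norm on $X$ is \textbf{strictly convex} if its unit sphere contains no segment, and it is \textbf{Kadec} if the weak and norm topologies agree on its unit sphere. It is \textbf{locally uniformly rotund} (LUR) if $\|x_n-x\|\to0$ whenever $\|x_n\|=\|x\|=1$ and $\|x_n+x\|\to2$. An LUR norm is both strictly convex and Kadec. The space $X$ is \textbf{$\sigma$-fragmentable} if, for each $\eps>0$, it is a countable union of sets $X_n$ such that every nonempty subset of $X_n$ has a nonempty relatively weakly open subset of norm diameter less than $\eps$. Jayne, Namioka and Rogers showed that every space with an equivalent Kadec norm is $\sigma$-fragmentable \cite{JNR92,JNR93}.

Every separable space has an equivalent LUR norm, by a theorem of Kadec. The space $\ell_\infty$ has none, by work of Lindenstrauss and Troyanski (see \cite[Chapter II]{DGZ}), and it is not even $\sigma$-fragmentable \cite{JNR92,JNR93}. Haydon and Zizler \cite{HZ} found a subspace of $\ell_\infty$ which has no equivalent LUR norm although it contains no copy of $\ell_\infty$. Haydon's spaces of functions on trees \cite{Hay} give further examples without $\ell_\infty$. All of these spaces contain $c_0$.

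One may hope for better behavior under a definability hypothesis. Following Godefroy and Talagrand \cite{GT}, call $X$ \textbf{representable} if it is isomorphic to a subspace of $\ell_\infty$ that is analytic as a subset of $\R^{\N}$. Must a representable space without a copy of $\ell_\infty$ have an equivalent LUR norm? We know this question as one of Godefroy's, though we cannot point to its first appearance in print; see \cite{God} for the context. The basic representable spaces are the duals $Y^*$ of separable spaces. Such a dual contains $\ell_\infty$ if and only if it contains $c_0$, if and only if $Y$ has a complemented copy of $\ell_1$ \cite{BP}. The answer is positive when $Y^*$ has the Radon--Nikod\'ym property \cite{FG}, and when $Y^*$ is a Banach lattice \cite{DGL}.

We show that the answer is negative, already for duals of separable spaces. Our example (Theorem \ref{thm:main}) is not $\sigma$-fragmentable, and it has cotype $2$, which is the best cotype an infinite-dimensional space can have. In particular, it does not even contain the spaces $\ell_\infty^n$ uniformly. We know of no earlier space of finite cotype without an equivalent LUR norm. Section \ref{sec:prelim} gives a criterion for the failure of $\sigma$-fragmentability, and Section \ref{sec:main} contains the construction. In Section \ref{sec:extra} we drop representability and find spaces of type $p$ and cotype $q$ with no equivalent strictly convex norm, for all $1<p\leq2\leq q<\infty$ other than $p=q=2$. We then comment on the predual of the main example.

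\section{Preliminaries on cotype and fragmentability}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$. A \textbf{contraction} is a linear operator of norm at most $1$. Throughout, $(\eps_k)$ is a sequence of independent uniform random signs.

\begin{definition}
Let $E$ be a normed space, and let $1\leq p\leq2\leq q<\infty$.
\begin{enumerate}
\item $E$ has \textbf{type $p$} if there is a constant $C$ such that $\E\|\sum_k\eps_ke_k\|\leq C(\sum_k\|e_k\|^p)^{1/p}$ for all finite sequences $(e_k)$ in $E$.
\item $E$ has \textbf{cotype $q$} if there is a constant $C$ such that $(\sum_k\|e_k\|^q)^{1/q}\leq C\,\E\|\sum_k\eps_ke_k\|$ for all finite sequences $(e_k)$ in $E$. For $q=2$, the least such $C$ is denoted $c(E)$.
\end{enumerate}
\end{definition}

By Khintchine's inequality, $c(E)$ is finite whenever $E$ is finite-dimensional.

\begin{definition}
Let $\cC$ be a nonempty family of nonempty subsets of a Banach space $X$. A point $x\in X$ is \textbf{accessible} in $C\in\cC$ if there are $C_1,C_2,\ldots\in\cC$, all contained in $C\setminus\{x\}$, such that $y_j\to x$ weakly for every choice of points $y_j\in C_j$. We call $\cC$ a \textbf{branching system} if:
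\begin{enumerate}[$(i)$]
\item there is $\eta>0$ such that distinct points of $\bigcup\cC$ are at distance at least $\eta$,
\item every decreasing sequence in $\cC$ has nonempty intersection, and
\item every $C\in\cC$ contains some $C'\in\cC$ whose points are all accessible in $C$.
\end{enumerate}
\end{definition}

The following is an abstract form of the arguments used for $\ell_\infty$ and for tree spaces in \cite{HZ,JNR93,Hay}.

\begin{proposition}\label{prop:criterion}
A Banach space with a branching system is not $\sigma$-fragmentable.
\end{proposition}
\begin{proof}
Let $\cC$ be a branching system in $X$, with $\eta$ as in $(i)$, and suppose $X=\bigcup_nX_n$. There are $n$ and $C\in\cC$ such that $X_n$ meets every member of $\cC$ contained in $C$. Otherwise we could choose a decreasing sequence in $\cC$ whose $n$th term misses $X_n$, contrary to $(ii)$.

Let $B$ be the set of points of $X_n\cap C$ that are accessible in $C$. By $(iii)$, $B$ still meets every member of $\cC$ contained in $C$. Suppose $U$ is weakly open and $x\in U\cap B$, and let $C_1,C_2,\ldots$ witness that $x$ is accessible in $C$. Then $C_j\subseteq U$ for some $j$, since otherwise we could choose $y_j\in C_j\setminus U$ for all $j$. So $U\cap B$ contains a point of $C_j$, and this point is at distance at least $\eta$ from $x$. Hence every nonempty relatively weakly open subset of $B$ has diameter at least $\eta$.
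\end{proof}

\begin{remark}\label{rem:null}
Suppose $\|\sum_{j\in J}(y_j-x)\|\leq\omega(|J|)$ for all nonempty finite $J\subseteq\N$, where $\omega(r)/r\to0$. Then $y_j\to x$ weakly. Indeed, no functional can be at least $1$ on infinitely many of the vectors $y_j-x$.
\end{remark}

\section{The construction}\label{sec:main}

It helps to see first how Proposition \ref{prop:criterion} applies to $\ell_\infty$. For disjoint $a,M\subseteq\N$ with $M$ infinite, consider the set of indicator functions $1_b$ with $a\subseteq b\subseteq a\cup M$. These sets satisfy $(i)$, and they satisfy $(ii)$ by compactness. For $(iii)$, split $M$ into infinite sets $M_0,M_1,\ldots$, and let $C'$ be the set determined by $a$ and $M_0$. If $1_b\in C'$, then enlarging $b$ inside $M_j$ produces disjointly supported differences as $j\geq1$ varies, and these tend weakly to $0$.

Two things are used here. Modifications in different directions must be weakly small, and the points must stay bounded after infinitely many successive modifications. In $\ell_\infty$ the supremum norm provides both. Under cotype $2$ we can get the first from an $\ell_2$-sum, and the second from an $\ell_1$-sum, by taking our points to be Dirac measures. The next lemma reconciles the two. The norm in it is of real interpolation type, in the spirit of the spaces of Pisier and Xu \cite{PX}. Since we will iterate the lemma infinitely often, it is essential that the cotype constant grows by a factor arbitrarily close to $1$.

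Fix finite-dimensional normed spaces $E$ and $F$, a contraction $s\colon F\to E$, an integer $D\geq1$, and $\theta\in(0,\frac12]$. For $K\geq1$ and $u=(u_0,u_1,\ldots,u_D)\in E\times F^D$, set
\[
N_K(u)=\min_{w\in F^D}\bigg[\Big\|u_0+\sum_{j=1}^Ds(w_j)\Big\|+\sum_{j=1}^D\|u_j-w_j\|+K\Big(\sum_{j=1}^D\|w_j\|^2\Big)^{1/2}\bigg].
\]
Each $N_K$ is a seminorm. One should picture $u_0$ as a mass at a base point and $u_j$ as a measure on the $j$th branch. We are allowed to move a part $w_j$ of each branch to the base point, at a price measured in $\ell_2$. Let $W$ denote $E\times F^D$ equipped with
\[
\|u\|=\sum_{t=0}^\infty\theta(1-\theta)^t\,N_{K_t}(u),\qquad\text{where }K_t=\theta^{-2t}.
\]

\begin{lemma}\label{lem:wedge}
$W$ is a normed space with the following properties.
\begin{enumerate}[$(a)$]
\item $\|u\|\leq\sum_{j=0}^D\|u_j\|$.
\item $\|u_0+\sum_{j=1}^Ds(u_j)\|\leq\|u\|$, and $\|u_j\|\leq\|u\|$ for $1\leq j\leq D$.
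\item Suppose $u_0+\sum_{j=1}^Ds(u_j)=0$, the vectors $u_1,\ldots,u_D$ have norm at most $1$, and at most $r$ of them are nonzero. Then $\|u\|\leq\omega_\theta(r)$, where the function $\omega_\theta$ depends only on $\theta$ and satisfies $\omega_\theta(r)/r\to0$.
\item $c(W)\leq e^{6\theta}\max\{c(E),c(F)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weights $\theta(1-\theta)^t$ sum to $1$, so it is enough to check $(a)$ and $(b)$ for each $N_K$. For $(a)$, take $w=0$. For $(b)$, note that for any $w$ we have
\[
u_0+\sum_js(u_j)=\Big(u_0+\sum_js(w_j)\Big)+\sum_js(u_j-w_j)
\]
and $\|u_j\|\leq\|u_j-w_j\|+K\|w_j\|$. It follows from $(a)$ and $(b)$ that $\|\cdot\|$ is a norm. In the situation of $(c)$, taking $w=0$ gives $N_K(u)\leq2r$, and taking $w_j=u_j$ gives $N_K(u)\leq K\sqrt r$. So we may set
\[
\omega_\theta(r)=\sum_{t=0}^\infty\theta(1-\theta)^t\min\{2r,K_t\sqrt r\},
\]
and $\omega_\theta(r)/r\to0$ by dominated convergence.

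For $(d)$, let $c=\max\{c(E),c(F)\}$. Fix $u^1,\ldots,u^m\in W$, not all zero, and let $U=\sum_k\eps_ku^k$.
\medskip

\noindent\emph{Claim}: If $K\geq1$ and $K'=K/\theta^2$, then $\big(\sum_kN_K(u^k)^2\big)^{1/2}\leq(1+4\theta)\,c\,\E N_{K'}(U)$.

\noindent\emph{Proof:} Let $a=\E N_{K'}(U)>0$. For each choice of signs, fix some $w$ attaining the minimum in $N_{K'}(U)$, so that $w$ is now a random element of $F^D$. For $1\leq j\leq D$, let $p_j=\E\|U_j-w_j\|$ and $q_j=\E\|w_j\|$. Then $\E\|U_j\|\leq p_j+q_j$. By the choice of $w$ and convexity of the $\ell_2$-norm,
\begin{equation}\label{eq:pq}
\E\Big\|U_0+\sum_js(w_j)\Big\|+\sum_jp_j\leq a\qquad\text{and}\qquad\Big(\sum_jq_j^2\Big)^{1/2}\leq\frac a{K'}.
\end{equation}
Let $J=\{1\leq j\leq D:p_j>a/(KK')\}$, and write $J^c=\{1,\ldots,D\}\setminus J$. Then $|J|\leq KK'$. Since $(K/K')^{1/2}=\theta$, we obtain from \eqref{eq:pq} that
\begin{equation}\label{eq:J}
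\sum_{j\in J}q_j\leq|J|^{1/2}\frac a{K'}\leq\theta a\qquad\text{and}\qquad K\Big(\sum_{j\in J^c}p_j^2\Big)^{1/2}\leq K\Big(\frac{a^2}{KK'}\Big)^{1/2}=\theta a.
\end{equation}

The set $J$ does not depend on the signs, so we can use it to split all of the vectors $u^k$ in the same linear way. Moving the branches in $J^c$ to the base point and leaving the others in place gives
\[
N_K(u^k)\leq\Big\|u^k_0+\sum_{j\in J^c}s(u^k_j)\Big\|+\sum_{j\in J}\|u^k_j\|+K\Big(\sum_{j\in J^c}\|u^k_j\|^2\Big)^{1/2}.
\]
Take the $\ell_2$-norm in $k$, use the triangle inequality, and apply cotype in $E$ and in each copy of $F$. The result is
\[
\Big(\sum_kN_K(u^k)^2\Big)^{1/2}\leq c\,(I_1+I_2+I_3),
\]
where
\[
I_1=\E\Big\|U_0+\sum_{j\in J^c}s(U_j)\Big\|,\quad I_2=\sum_{j\in J}\E\|U_j\|,\quad I_3=K\Big(\sum_{j\in J^c}(\E\|U_j\|)^2\Big)^{1/2}.
\]
To estimate $I_1$, write
\[
U_0+\sum_{j\in J^c}s(U_j)=\Big(U_0+\sum_{j=1}^Ds(w_j)\Big)+\sum_{j\in J^c}s(U_j-w_j)-\sum_{j\in J}s(w_j).
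\]
Together with \eqref{eq:pq} and \eqref{eq:J}, this gives
\[
I_1+I_2\leq\E\Big\|U_0+\sum_js(w_j)\Big\|+\sum_jp_j+2\sum_{j\in J}q_j\leq a+2\theta a.
\]
The same two estimates give $I_3\leq\theta a+Ka/K'\leq2\theta a$.\claim
\medskip

Since $K_{t+1}=K_t/\theta^2$, the triangle inequality in $\ell_2$ and the Claim yield
\begin{align*}
\Big(\sum_k\|u^k\|^2\Big)^{1/2}&\leq\sum_{t=0}^\infty\theta(1-\theta)^t\Big(\sum_kN_{K_t}(u^k)^2\Big)^{1/2}\\
&\leq(1+4\theta)\,c\sum_{t=0}^\infty\theta(1-\theta)^t\,\E N_{K_{t+1}}(U)\leq\frac{1+4\theta}{1-\theta}\,c\,\E\|U\|.
\end{align*}
Finally, $(1+4\theta)/(1-\theta)\leq e^{6\theta}$ because $\theta\leq\frac12$.
\end{proof}

We will iterate the lemma on spaces of measures. In order to form products, we let the measures take values in an arbitrary finite-dimensional space. For a finite set $A$ and a vector space $E$, regard $E^A$ as the space of $E$-valued measures on $A$. Write $\delta_ae$ for the measure with mass $e$ at $a$ and no mass elsewhere.

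\begin{definition}
A \textbf{normed set} is a nonempty finite set $A$ together with, for each finite-dimensional normed space $E$, a norm on $E^A$. The resulting space is denoted $A[E]$, and we require that:
\begin{enumerate}
\item[(N1)] $e\mapsto\delta_ae$ is a contraction $E\to A[E]$ for every $a\in A$,
\item[(N2)] the total mass $u\mapsto\sum_au(a)$ is a contraction $A[E]\to E$, and
\item[(N3)] if $R\colon E\to E'$ is a contraction, then so is the map $u\mapsto R\circ u$ from $A[E]$ to $A[E']$.
\end{enumerate}
A map $f\colon A\to B$ between normed sets is \textbf{contractive} if the pushforward $f_*\colon A[E]\to B[E]$ is a contraction for every $E$.
\end{definition}

A one-point set $P$ is a normed set, with $P[E]=E$. Conditions (N1) and (N2) say that all maps $P\to A$ and $A\to P$ are contractive. We need two ways of building new normed sets.

\begin{remark}\label{rem:easy}
Let $A$, $A'$, $B$, and $B'$ be normed sets.
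\begin{enumerate}[$(a)$]
\item The \textbf{product} $A\times B$ is a normed set, with $(A\times B)[E]=A[B[E]]$. If $f\colon A\to A'$ and $g\colon B\to B'$ are contractive, then so is $f\times g$, since its pushforward factors as
\[
A[B[E]]\to A[B'[E]]\to A'[B'[E]]
\]
and the first arrow is a contraction by (N3). In particular, the two projections from $A\times B$ are contractive, as are the \textbf{slice maps} $a\mapsto(a,b)$ and $b\mapsto(a,b)$.
\item The \textbf{wedge} $V=V_{D,\theta}(A)$ is the set $\{*\}\sqcup(\{1,\ldots,D\}\times A)$. Here $E^V=E\times(E^A)^D$, and we let $V[E]$ be the space $W$ above, with $F=A[E]$ and $s$ the total mass. Conditions (N1) and (N2) follow from Lemma \ref{lem:wedge}$(a)$ and $(b)$. For (N3), apply $R$ to a minimizer $w$ in the definition of $N_K$.
\item By Lemma \ref{lem:wedge}$(a)$, each \textbf{branch map} $a\mapsto(j,a)$ from $A$ to $V$ is contractive. By Lemma \ref{lem:wedge}$(b)$, restriction to the $j$th branch is a contraction $V[E]\to A[E]$.
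\item Suppose $f\colon A'\to A$ is contractive. Define $V_{D+1,\theta}(A')\to V_{D,\theta}(A)$ by sending $(j,a)$ to $(j,f(a))$ for $j\leq D$, and all other points to $*$. This map is contractive. Indeed, let $u'$ be the pushforward of $u$. Given $w$, set $w'_j=f_*w_j$ for $j\leq D$. Then
\[
u'_0+\sum_{j\leq D}s(w'_j)=\Big(u_0+\sum_{j\leq D+1}s(w_j)\Big)+s(u_{D+1}-w_{D+1}),
\]
and it follows that $N_K(u')\leq N_K(u)$ for every $K\geq1$.
\end{enumerate}
\end{remark}

Our points will be indexed by trees in which every node has two slots, each either empty or occupied by one of countably many possible children. One slot plays the part of $M_0$ in the argument for $\ell_\infty$, and the other supplies the directions $M_1,M_2,\ldots$.

\begin{theorem}\label{thm:main}
There is a separable Banach space $Y$ such that $Y^*$ has cotype $2$ and is not $\sigma$-fragmentable. In particular, $Y^*$ is a representable space which contains no copy of $c_0$, and has no equivalent Kadec norm and no equivalent LUR norm.
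\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of finite sequences with entries in $\{1,2\}\times\N$. Let $\Omega$ be the set of nonempty $T\subseteq\Sigma$ that are closed under initial segments and satisfy the following condition: for each $\sigma\in T$ and $i\in\{1,2\}$, there is at most one $j$ with $\sigma\cat(i,j)\in T$. Then $\Omega$ is a closed subset of $\{0,1\}^\Sigma$, and so it is compact.

For $D\geq1$ and $0\leq n\leq D$, let $\Sigma_{n,D}$ be the set of sequences of length at most $D-n$ with entries in $\{1,2\}\times\{1,\ldots,D\}$. Let $\Omega_{n,D}$ be the finite set of trees $T\in\Omega$ contained in $\Sigma_{n,D}$. Set $\theta_n=4^{-n-1}$. We make $\Omega_{n,D}$ a normed set by downward recursion on $n$. The set $\Omega_{D,D}$ is a single point. For $n<D$, we identify
\[
\Omega_{n,D}=V_{n,D}\times V_{n,D},\qquad\text{where }V_{n,D}=V_{D,\theta_n}(\Omega_{n+1,D}).
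\]
Here the $i$th coordinate of $T$ is $*$ if the root has no child of the form $(i,j)$. If it has such a child, the coordinate is $(j,\{\tau:(i,j)\cat\tau\in T\})$.

For $n\leq D$, the truncation map $T\mapsto T\cap\Sigma_{n,D}$ from $\Omega_{n,D+1}$ to $\Omega_{n,D}$ is contractive. This is (N2) when $n=D$, and it follows for smaller $n$ by downward induction, using Remark \ref{rem:easy}$(d)$ and $(a)$.

Let $X_D=\Omega_{0,D}[\R]$. Define $X$ to be the subspace of $(\bigoplus_DX_D)_{\ell_\infty}$ consisting of the sequences $u=(u_D)$ such that $u_D$ is the pushforward of $u_{D+1}$ under truncation for every $D$. For $u\in X$, the norms $\|u_D\|$ increase to $\|u\|$. Each equation defining $X$ involves only two coordinates, so $X$ is weak$^*$ closed in the dual of $(\bigoplus_DX_D^*)_{\ell_1}$. Hence $X=Y^*$ for a quotient $Y$ of this separable space.
\medskip

\noindent\emph{Claim 1}: $X$ has cotype $2$.

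\noindent\emph{Proof:} Let $\kappa_n=\exp\big(12\sum_{l\geq n}2^{l-n}\theta_l\big)$. Then $\kappa_n\geq1$, $\kappa_n=(e^{6\theta_n}\kappa_{n+1})^2$, and $\kappa_0=e^6$. We show by downward induction on $n$ that $c(\Omega_{n,D}[E])\leq\kappa_nc(E)$ for every $E$. This is clear for $n=D$. If it holds for $n+1$, then Lemma \ref{lem:wedge}$(d)$ gives
\[
c(V_{n,D}[E])\leq e^{6\theta_n}\kappa_{n+1}\,c(E)
\]
for every $E$. Applying this twice proves the statement for $\Omega_{n,D}[E]=V_{n,D}[V_{n,D}[E]]$. So $c(X_D)\leq e^6c(\R)$ for all $D$. Letting $D\to\infty$ in the cotype inequality, we obtain $c(X)\leq e^6c(\R)$.\claim
\medskip

For $T\in\Omega$, let $x_T$ be the sequence of Dirac measures at the trees $T\cap\Sigma_{0,D}$. By (N1), $x_T$ belongs to the unit ball of $X$.
\medskip

\noindent\emph{Claim 2}: If $T\neq T'$ then $\|x_T-x_{T'}\|\geq1$.

\noindent\emph{Proof:} For $\sigma\in\Sigma_{n,D}$, the functional $u\mapsto u(\{T:\sigma\in T\})$ has norm at most $1$ on $\Omega_{n,D}[\R]$. We see this by induction on the length of $\sigma$. For the empty sequence it is (N2). If $\sigma=(i,j)\cat\tau$, then the functional is obtained by projecting to the $i$th factor, restricting to the $j$th branch, and applying the functional of $\tau$ on $\Omega_{n+1,D}[\R]$. The first two steps are contractions by Remark \ref{rem:easy}$(a)$ and $(c)$. Now take $\sigma$ in the symmetric difference of $T$ and $T'$, and take $D$ such that $\sigma\in\Sigma_{0,D}$.\claim
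\medskip

For $T\in\Omega$ and $\sigma\in T$, let $[T,\sigma]$ be the set of trees in $\Omega$ that agree with $T$ on all sequences which do not properly extend $\sigma$. Let $\cC$ consist of the images of the sets $[T,\sigma]$ under the map $S\mapsto x_S$.
\medskip

\noindent\emph{Claim 3}: $\cC$ is a branching system.

\noindent\emph{Proof:} Condition $(i)$ is Claim 2. Condition $(ii)$ holds because $S\mapsto x_S$ is injective and each $[T,\sigma]$ is nonempty and compact.

For $(iii)$, fix $[T,\sigma]$ and let $n$ be the length of $\sigma$. Form $T'$ by deleting from $T$ all proper extensions of $\sigma$ and then adding $\sigma\cat(1,1)$. Then $[T',\sigma\cat(1,1)]\subseteq[T,\sigma]$. Fix $S\in[T',\sigma\cat(1,1)]$. The second slot of $\sigma$ is empty in $S$. So for each $j\in\N$ we may define
\[
\Lambda_j=\big[S\cup\{\sigma\cat(2,j)\},\ \sigma\cat(2,j)\big],
\]
and $\Lambda_j\subseteq[T,\sigma]\setminus\{S\}$. Choose any trees $S_j\in\Lambda_j$. We must show that $x_{S_j}\to x_S$ weakly.

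Fix a nonempty finite set $J\subseteq\N$, and let $D$ be large enough that $\sigma\cat(2,j)\in\Sigma_{0,D}$ for all $j\in J$. Let $g\colon V_{n,D}\to\Omega_{0,D}$ be the map which inserts its argument in the second slot of $\sigma$ in the tree $S\cap\Sigma_{0,D}$. This map is the slice map $V_{n,D}\to\Omega_{n,D}$, followed by one branch map and one slice map for each entry of $\sigma$. So $g$ is contractive by Remark \ref{rem:easy}$(a)$ and $(c)$. Moreover, $g(*)=S\cap\Sigma_{0,D}$, and for each $j\in J$ there is $a_j\in\Omega_{n+1,D}$ such that $g(j,a_j)=S_j\cap\Sigma_{0,D}$. Therefore the $D$th coordinate of $\sum_{j\in J}(x_{S_j}-x_S)$ is the image under $g_*$ of
\[
\sum_{j\in J}(\delta_{(j,a_j)}-\delta_*)\in V_{n,D}[\R].
\]
By Lemma \ref{lem:wedge}$(c)$, this measure has norm at most $\omega_{\theta_n}(|J|)$. The bound does not depend on $D$, and so
\[
\Big\|\sum_{j\in J}(x_{S_j}-x_S)\Big\|\leq\omega_{\theta_n}(|J|).
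\]
Remark \ref{rem:null} now gives the required weak convergence.\claim
\medskip

By Claim 3 and Proposition \ref{prop:criterion}, $X$ is not $\sigma$-fragmentable. Hence it has no equivalent Kadec norm, and no equivalent LUR norm. By Claim 1, it contains no copy of $c_0$.
\end{proof}

\section{Final Remarks}\label{sec:extra}

\subsection{Nontrivial type and strictly convex norms}
A representable space admits a bounded injection into $\ell_2$, and therefore has an equivalent strictly convex norm. For general spaces even this conclusion can fail, under any assumptions on type and cotype other than type $2$ together with cotype $2$. That case must be excluded, since it characterizes the spaces isomorphic to a Hilbert space \cite{Kwa}. The proof uses four known results.
\begin{enumerate}
\item (Pisier and Xu \cite{PX}.) If $1<p\leq2\leq q<\infty$ and $(p,q)\neq(2,2)$, then there is a nonreflexive Banach space of type $p$ and cotype $q$.
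\item (James \cite{Jam}.) If $Z$ is nonreflexive, then there are $\gamma>0$ and sequences $(z_n)$ and $(f_n)$ in the unit balls of $Z$ and $Z^*$ such that $f_m(z_n)=\gamma$ for $m\leq n$ and $f_m(z_n)=0$ for $m>n$.
\item (Brunel and Sucheston \cite{BS}.) Every bounded sequence has a subsequence $(z_n)$ such that, for all $k$ and all scalars $a_1,\ldots,a_k$, the norm $\|\sum_ia_iz_{n_i}\|$ converges as $n_1\to\infty$ with $n_1<\cdots<n_k$.
\item (Pisier \cite{Pis}.) If $Z$ has type $p>1$ and cotype $q$, then $Z^*$ has type $q/(q-1)$. Consequently every quotient of $Z$ has cotype $q$, as well as type $p$.
\end{enumerate}
The last step below adapts the stabilization argument of Day \cite{Day} for $\ell_\infty(\Gamma)$, in the form used for trees by Haydon \cite{Hay}.

\begin{theorem}\label{thm:type}
Suppose $1<p\leq2\leq q<\infty$ and $(p,q)\neq(2,2)$. Then there is a Banach space of type $p$ and cotype $q$ which has no equivalent strictly convex norm and is not $\sigma$-fragmentable.
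\end{theorem}
\begin{proof}
Take $Z$ as in (1), and take $\gamma$, $(z_n)$, and $(f_n)$ as in (2). After passing to a subsequence, we may assume that $(z_n)$ is as in (3). For any linear order $L$, define a seminorm on the finitely supported vectors indexed by $L$ by setting
\[
\Big\|\sum_{i=1}^ka_ie_{s_i}\Big\|=\lim_{n_1<\cdots<n_k}\Big\|\sum_{i=1}^ka_iz_{n_i}\Big\|\qquad(s_1<\cdots<s_k).
\]
Applying the functionals $f_n$ shows that, for every interval $I\subseteq L$, the sum of the coordinates in $I$ is a functional of norm at most $2/\gamma$. In particular, the seminorm is a norm. The completion $Z_L$ inherits type $p$ and cotype $q$ from $Z$.
\medskip

\noindent\emph{Claim}: There is a constant $C$ such that $\|\sum_{i=1}^r(e_{t_i}-e_{s_i})\|\leq Cr^{1/p}$ whenever $s_1<t_1<s_2<\cdots<s_r<t_r$.

\noindent\emph{Proof:} This is an observation of Brunel and Sucheston. The norm of a vector depends only on its ordered list of coefficients, so we may assume that $L$ is dense. Let $d_i=e_{t_i}-e_{s_i}$. Deleting one term from a combination $\sum_ia_id_i$ does not increase its norm. To see this, choose $s_i=v_0<\cdots<v_m=t_i$. Replacing $d_i$ by any $e_{v_l}-e_{v_{l-1}}$ preserves the norm, and the average of these $m$ vectors is $d_i/m$, which tends to $0$. It follows that $\|\sum_id_i\|\leq2\|\sum_i\eps_id_i\|$ for every choice of signs. Now take expectations and use type $p$.\claim
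\medskip

Let $\cT$ be the tree of all sequences in $\N$ of countable ordinal length, and write $t\sqsubseteq u$ if $u$ extends $t$. Let
\[
L=\cT\cup\{t\cat(j-\tfrac12):t\in\cT,\ j\in\N\},
\]
ordered lexicographically, with each sequence preceding its proper extensions. Let $Q$ be the quotient of $Z_L$ by the closed span of the vectors $e_{t\cat(j-1/2)}-e_t$. By (4), $Q$ has type $p$ and cotype $q$. For $t\in\cT$, let $x_t$ be the image of $e_t$ in $Q$.

For $u\in\cT$, the extensions of $u$ form an interval in $L$, and this interval contains $t\cat(j-\frac12)$ if and only if it contains $t$. So the sum over the interval defines a functional on $Q$, of norm at most $2/\gamma$. Its value at $x_t$ is $1$ if $u\sqsubseteq t$, and $0$ otherwise. Hence distinct points $x_t$ are at distance at least $\gamma/2$.

Next, suppose $t\cat j\sqsubseteq u_j\in\cT$ for each $j$. Then $t\cat(j-\frac12)<u_j<t\cat(j+\frac12)$, and $x_{u_j}-x_t$ is the image of $e_{u_j}-e_{t\cat(j-1/2)}$. By the Claim,
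\begin{equation}\label{eq:tree}
\Big\|\sum_{j\in J}(x_{u_j}-x_t)\Big\|\leq C|J|^{1/p}\qquad\text{for all finite }J\subseteq\N.
\end{equation}
Every countable chain in $\cT$ has an upper bound. So, by \eqref{eq:tree} and Remark \ref{rem:null}, the sets $C_t=\{x_u:t\sqsubseteq u\}$ form a branching system. Thus $Q$ is not $\sigma$-fragmentable.

Finally, let $|\cdot|$ be any equivalent norm on $Q$. Let $\alpha(t)$ and $\beta(t)$ be the infimum and supremum of $|\cdot|$ on $\conv C_t$. Along $\cT$, the function $\alpha$ is nondecreasing and $\beta$ is nonincreasing. There is some $t_0$ above which both are constant. Otherwise, taking unions at limit stages, we could build a chain of length $\omega_1$ along which the real-valued function $\beta-\alpha$ strictly decreases, which is impossible.

Fix $t\sqsupseteq t_0$ and $\eta>0$. For each $j$, choose $y_j\in\conv C_{t\cat j}$ with $|y_j|\leq\alpha(t_0)+\eta$. By convexity, \eqref{eq:tree} remains true with $y_j$ in place of $x_{u_j}$. So the averages $\frac1r\sum_{j\leq r}y_j$ converge to $x_t$, and $|x_t|\leq\alpha(t_0)+\eta$. As $t$ and $\eta$ were arbitrary, $\beta(t_0)\leq\alpha(t_0)$. Therefore $|\cdot|$ is constant on the convex set $\conv C_{t_0}$, which has more than one point, and so $|\cdot|$ is not strictly convex.
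\end{proof}

\subsection{The predual}
Let $Y$ be the space constructed in Theorem \ref{thm:main}. Since $Y^*$ contains no copy of $c_0$, the space $Y$ has no complemented copy of $\ell_1$. It does, however, contain $\ell_1$. To see this, let $\sigma_k$ consist of $k$ entries $(1,1)$ followed by the entry $(2,1)$. The functional associated with $\sigma_k$ in Claim 2 is weak$^*$ continuous, and so defines an element $g_k$ of the unit ball of $Y$. For any $M\subseteq\N$, there is a tree $T\in\Omega$ which contains $\sigma_k$ exactly when $k\in M$. Evaluating at the corresponding points $x_T$ gives
\[
\Big\|\sum_ka_kg_k\Big\|\geq\frac12\sum_k|a_k|.
\]
So the example does not touch the conjecture of Haydon, Molt\'o and Orihuela \cite{HMO} that $Y^*$ has an equivalent LUR norm when $Y$ is separable and contains no copy of $\ell_1$ at all. It does show that their hypothesis cannot be weakened to the absence of complemented copies of $\ell_1$, even if one also assumes that $Y^*$ has cotype $2$.

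\end{document}
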